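# Stable homotopy invariance of configuration spaces without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Knudsen, reproved by Malin, properly homotopy equivalent tame manifolds have equivariantly stably equivalent configuration spaces. We prove this by constructing the equivalence and its inverse directly. The proof uses only point-set topology, with no homology, duality, normal bundles or spherical fibrations. It does not need tameness, and it gives an equivariant homotopy equivalence after an explicit finite suspension.

## 1. Introduction

Manifolds are topological, Hausdorff, second countable and without boundary. A manifold is *tame* if it is the interior of a compact manifold with boundary. Put $I=[0,1]$. As usual, a homotopy is *proper* if it is proper as a map $M\times I\to N$.

Let $F(M,k)\subset M^k$ be the space of $k$-tuples of distinct points. Let $S^{ak}$ be the one-point compactification of $(\mathbb R^a)^k$. The symmetric group $S_k$ acts on both by permuting the $k$ factors.

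**Theorem.** *Let $M$ and $N$ be properly homotopy equivalent manifolds of dimension at most $n$, and put $d=2n+1$. For every $k\ge1$ there is a based $S_k$-equivariant homotopy equivalence*
$$F(M,k)_+\wedge S^{3dk}\ \simeq\ F(N,k)_+\wedge S^{3dk}.$$
*Consequently there is a Borel equivariant equivalence $\Sigma^\infty_+F(M,k)\simeq\Sigma^\infty_+F(N,k)$.*

### Previous results

Aouina and Klein [1] proved the nonequivariant statement for closed connected PL manifolds, using Poincaré embeddings. In that case they need fewer suspensions than we do. They also report unpublished work of Cohen and Taylor on smooth manifolds.

Knudsen [10, Theorem C] proved equivariant stable invariance for tame manifolds, using factorization homology and spectral Lie algebras. He phrases it in terms of the one-point compactification. We follow Malin's formulation [11, Theorem 1.1], which is the last sentence of the Theorem for tame $M$ and $N$.

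Malin's is the simplest earlier proof that I know. It has three main ingredients:

1. the existence of stable normal disk bundles for topological manifolds (Hirsch, Mazur);
2. the Spivak–Wall uniqueness theorem for normal spherical fibrations;
3. an equivariant Spanier–Whitehead duality, verified using Poincaré duality, Goresky's transversality for chains, and the homology Whitehead theorem.

Petersen [12] sketched a sheaf-theoretic route for compact manifolds. It too rests on duality and on the homotopy invariance of the stable tangent fibration. A recent preprint [14, Proposition 1.4.10] refines the theorem to a fibrewise stable equivalence. I have not seen its proof, and I do not treat that refinement.

### What is new

The main contribution is the proof, which uses none of the ingredients 1–3. Besides Urysohn's lemma, the equivalence of spaces needs only two textbook facts.

**(A)** A manifold of dimension at most $n$ embeds in $\mathbb R^{2n+1}$ as a retract of an open subset [8, Chapter V], [2, §IV.8].

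**(B)** A locally trivial bundle over a paracompact Hausdorff space has the homotopy lifting property for all spaces [13, §2.7].

The statement is also stronger than Malin's. Tameness is dropped, and the equivalence is an equivariant homotopy equivalence of explicit suspensions. The proof covers his generalized configuration spaces as well (§5).

### The idea

Configuration spaces are functorial for injections, and any section of a map is an injection. A homotopy equivalence which is a fibration has a section. We show that *every* proper map of manifolds behaves like a fibration once sections are allowed to be multivalued (Lemma 2). Multivalued injections still act on configuration spaces after suspension (§4).

The tools have classical sources. Our multivalued maps are essentially the data of Dold's fixed point transfer [3, 4], and are a topological form of Voevodsky's framed correspondences [7]. Lemma 1 is the argument of Fadell and Neuwirth [6]. The extra coordinate in Lemma 2 is a version of Klee's trick [9], which Dold used to study complements [5]. Lemma 5 is the Pontryagin–Thom collapse.

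## 2. Multimaps

The letters $P,Q,R$ denote locally compact metrizable spaces.

**Definition.** A *multimap* $\phi\colon P\rightsquigarrow Q$ of *rank* $a$ is a continuous map
$$\phi=(r,t)\colon U\to Q\times\mathbb R^a,\qquad U\subset P\times\mathbb R^a\ \text{open},$$
whose *zero set* $Z=t^{-1}(0)$ projects properly to $P$. We identify $\phi$ with its restriction to any open neighbourhood of $Z$. The *values* of $\phi$ at $p\in P$ are the points $r(p,v)$ with $(p,v)\in Z$.

A continuous map is a multimap of rank $0$. The identity of $P\times\mathbb R^a$ is a multimap $1_a\colon P\rightsquigarrow P$.

Let $\psi\colon Q\rightsquigarrow R$ have rank $b$. The *composite* $\psi\phi$ is the map
$$P\times\mathbb R^a\times\mathbb R^b\xrightarrow{\ \phi\ }Q\times\mathbb R^a\times\mathbb R^b\xrightarrow{\ \psi\ }R\times\mathbb R^a\times\mathbb R^b,$$
on the open set where it is defined. Here $\phi$ leaves the $\mathbb R^b$ coordinate alone, and $\psi$ leaves the $\mathbb R^a$ coordinate alone. The zero set is the fibre product $Z_\phi\times_QZ_\psi$, which is proper over $Z_\phi$ and hence over $P$. Composition is associative. The values of $\psi\phi$ at $p$ are the values of $\psi$ at the values of $\phi$ at $p$.

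A multimap is *injective* if distinct points have no common value. It is a *section* of a map $f\colon Q\to P$ if its values at each $p$ lie in $f^{-1}(p)$. **Every section is injective.** For example, the map $f(x)=x^3-x$ of $\mathbb R$ has no continuous section, but it has the rank one section $(y,v)\mapsto(v,f(v)-y)$.

A *homotopy* is a multimap $P\times I\rightsquigarrow Q$. It is an *isotopy* if each of its stages $\phi_s\colon P\rightsquigarrow Q$ is injective. We write $\simeq$ for the equivalence relation generated by homotopies, and $\approx$ for the one generated by isotopies. Composing a homotopy with a multimap, on either side, gives a homotopy.

## 3. Inverting a proper homotopy equivalence by injections

By (A), we may regard $M$ and $N$ as subsets of $\mathbb R^d$. For each of them, $\rho$ denotes a retraction from an open neighbourhood.

**Lemma 1.** *Let $f_s\colon M\to N$ be a homotopy. There are homeomorphisms $h_{x,s}$ of $N$, with $h_{x,s}(y)$ continuous in $(x,s,y)\in M\times I\times N$, such that*
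$$h_{x,0}=\mathrm{id},\qquad h_{x,s}(f_s(x))=f_0(x).$$

*Proof.* Let $H$ be the group of homeomorphisms of $N$, with the compact-open topology. Composition and evaluation are continuous. In a chart $\mathbb R^{\dim N}$ centred at $c\in N$, define for $|p|<1$
$$m^c_p(z)=z+\max(0,1-|z|)\,p,$$
and extend by the identity outside the chart. In the chart this is the identity plus a contraction. So $m^c_p$ is a homeomorphism taking $c$ to $p$, and both it and its inverse depend continuously on $p$.

It follows that the map $H\times N\to N\times N$, $(h,y)\mapsto(y,h(y))$, is locally trivial. Indeed, a trivialization near $(c,c')$ is
$$(p,q,u)\longmapsto\big(m^{c'}_q\,u\,(m^c_p)^{-1},\ p\big),\qquad u\in H,\ u(c)=c'.$$
By (B), the homotopy $(x,s)\mapsto(f_s(x),f_0(x))$ has a lift starting at $(\mathrm{id},f_0(x))$. Let $h_{x,s}$ be the first component of the lift. ∎

The next lemma is the key step.

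**Lemma 2.** *Let $f_s\colon M\to N$ be a proper homotopy, and let $\phi\colon N\rightsquigarrow M$ be a section of $f_0$. Then $f_1$ has a section $\phi_1$ with $\phi_1\approx1_d\phi$.*

*Proof.* Let $\phi=(r,t)$ have rank $a$ and zero set $Z$, and take $h$ from Lemma 1. For $(y,v,w)\in N\times\mathbb R^a\times\mathbb R^d$ and $s\in I$ put
$$\phi_s(y,v,w)=\big(r(y',v),\ t(y',v),\ w-r(y',v)\big),\qquad\text{where } y'=h_{\rho(w),s}(y).$$
This is defined on an open set of points $(y,v,w,s)$.

At a zero we have $(y',v)\in Z$, and the value is $r(y',v)=w$. Thus $w\in M$ and $\rho(w)=w$. Since $\phi$ is a section of $f_0$,
$$h_{w,s}(y)=y'=f_0(w)=h_{w,s}(f_s(w)).$$
Hence $y=f_s(w)$. Conversely, each $(y',v)\in Z$ and $s\in I$ give a zero, with $w=r(y',v)$ and $y=f_s(w)$.

The zero set of the whole family is therefore a continuous image of $Z\times I$. To see that it is proper over $N\times I$, it suffices to check that
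$$Z\times I\to N\times I,\qquad(z,s)\mapsto\big(f_s(r(z)),s\big)$$
is proper. Now $r|_Z$ is proper, because $f_0\circ r|_Z$ is the proper projection $Z\to N$. The homotopy $f_s$ is proper by assumption, so the check is complete.

Thus $(\phi_s)$ is a homotopy of multimaps. Its stage $\phi_s$ is a section of $f_s$, so it is an isotopy.

At $s=0$ we have $y'=y$, so $\phi_0=(r,t,w-r)$. The family $(r,t,w-sr)$ has zero set homeomorphic to $Z\times I$ over $N\times I$, and each stage has the same values as $\phi$. It is therefore an isotopy from $(r,t,w)=1_d\phi$ to $\phi_0$. ∎

**Lemma 3.** *If $\chi\colon N\rightsquigarrow N$ is a section of $\mathrm{id}_N$ and $\chi\simeq1_a$, then $\chi\approx1_a$.*

*Proof.* For any multimap $\xi=(r,t)\colon N\rightsquigarrow N$, the multimap $\bar\xi(y,v)=(y,t(y,v))$ is a section of $\mathrm{id}_N$. So the operation $\xi\mapsto\bar\xi$ turns homotopies into isotopies. It fixes $1_a$, hence $\bar\chi\approx1_a$.

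Now write $\chi=(r,t)$. On its zero set $Z$ we have $r(y,v)=y$. Therefore
$$\big(\rho((1-s)\,r(y,v)+sy),\ t(y,v)\big)$$
is defined on an open neighbourhood of $Z\times I$. It is a homotopy from $\chi$ to $\bar\chi$ through sections of $\mathrm{id}_N$. ∎

**Proposition 4.** *If $M$ and $N$ are properly homotopy equivalent, there are injective multimaps $\phi\colon N\rightsquigarrow M$ and $\psi\colon M\rightsquigarrow N$ of rank $d$ with*
$$1_d\psi\phi\approx1_{3d},\qquad 1_d\phi\psi\approx1_{3d}.$$

*Proof.* Let $f\colon M\to N$ and $g\colon N\to M$ be proper homotopy inverses. Apply Lemma 2 to a proper homotopy from $\mathrm{id}_N$ to $fg$, starting with the section $\mathrm{id}_N$ of $\mathrm{id}_N$. This gives a section $\sigma\approx1_d$ of $fg$. In the same way we get a section $\tau\approx1_d$ of $gf$. Put
$$\phi=g\sigma,\qquad\psi=f\tau .$$
Then $\phi$ is a section of $f$ and $\psi$ is a section of $g$, so both are injective.

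The composite $\psi\phi$ is a section of $fg$. Apply Lemma 2 again, now to a proper homotopy from $fg$ to $\mathrm{id}_N$. This gives a section $\chi$ of $\mathrm{id}_N$ with
$$\chi\ \approx\ 1_d\psi\phi\ =\ 1_d\,f\tau\,g\sigma\ \simeq\ 1_{3d}\,fg\ \simeq\ 1_{3d}.$$
By Lemma 3, $\chi\approx1_{3d}$. Hence $1_d\psi\phi\approx1_{3d}$. The other relation follows by symmetry. ∎

## 4. Injective multimaps act on configuration spaces

Let $\phi\colon N\rightsquigarrow M$ be an injective multimap of rank $a$, with zero set $Z$. Restrict the product $\phi^k$ to the open set of points which lie over $F(N,k)$ and whose images lie over $F(M,k)$. By injectivity, this open set contains *every* point of $Z^k$ lying over $F(N,k)$. So the zero set of the restriction is proper over $F(N,k)$. We obtain a multimap
$$F(\phi)\colon F(N,k)\rightsquigarrow F(M,k)$$
of rank $ak$. It is equivariant when $S_k$ also permutes the factors of $(\mathbb R^a)^k$.

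Clearly $F(1_a)=1_{ak}$. For injective $\phi$ and $\psi$ we have $F(\psi\phi)=F(\psi)F(\phi)$, since both are restrictions of $(\psi\phi)^k$ with the same zero set. The same construction with a parameter $s\in I$ turns an isotopy into an equivariant homotopy.

It remains to turn multimaps into maps. Let a finite group act on $P$ and $Q$, and linearly on $V=\mathbb R^m$. Put $S^V=V\cup\{\infty\}$, and regard $P\times V$ as an open subset of
$$P_+\wedge S^V=(P\times S^V)/(P\times\infty).$$
Let $\xi\colon P\rightsquigarrow Q$ be an equivariant multimap, with domain $U\subset P\times V$ and zero set $Z$. A *collapse* of $\xi$ is a based equivariant map
$$C\colon P_+\wedge S^V\to Q_+\wedge S^V$$
such that $C^{-1}(Q\times0)=Z$ and $C=\xi$ near $Z$.

**Lemma 5.** *A collapse exists, and it is unique up to based equivariant homotopy.*

*Proof.* For $z=(q,v)\in Q_+\wedge S^V$ and $c\in I$ put $z/c=(q,v/c)$, where $v/0=\infty$ and $\infty/c=\infty$. This is defined and continuous off the closed set where $v=0$ and $c=0$.

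Since $Z$ is proper over $P$, it is closed in $P\times S^V$. Urysohn's lemma and averaging give an invariant function $\lambda\colon P\times S^V\to I$ which equals $1$ near $Z$ and whose closed support lies in $U$. Then $\xi/\lambda$, extended by the basepoint outside $U$, is a collapse.

Given two collapses $C$ and $C'$, choose $\lambda$ with support in an invariant open neighbourhood of $Z$ on which they agree. Then $C/\lambda=C'/\lambda$. The homotopy $C/(1-s+s\lambda)$ joins $C$ to $C/\lambda$, and likewise for $C'$. ∎

Three properties are immediate from the definition.

- The identity is a collapse of $1_m$.
- The composite of collapses of two multimaps, each acting on its own sphere factor, is a collapse of their composite.
- A collapse of an equivariant homotopy is a based equivariant homotopy between collapses of its ends.

## 5. Proof of the Theorem

Take $\phi$ and $\psi$ from Proposition 4, and let $\Phi$ and $\Psi$ be collapses of $F(\phi)$ and $F(\psi)$. Write $S^{3dk}=S^{dk}\wedge S^{dk}\wedge S^{dk}$. Let
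$$\Phi_i\colon F(N,k)_+\wedge S^{3dk}\to F(M,k)_+\wedge S^{3dk}$$
act by $\Phi$ on the configuration and the $i$th sphere, and by the identity on the other two spheres. Define $\Psi_i$ similarly.

The map $\Psi_2\Phi_1$ is a collapse of $F(1_d\psi\phi)$. Since $1_d\psi\phi\approx1_{3d}$, §4 gives a based equivariant homotopy $\Psi_2\Phi_1\simeq\mathrm{id}$. In the same way $\Phi_2\Psi_1\simeq\mathrm{id}$. Conjugating the latter homotopy by the interchange of the first two spheres gives $\Phi_1\Psi_2\simeq\mathrm{id}$. So $\Phi_1$ and $\Psi_2$ are inverse equivariant homotopy equivalences.

Finally, for any spectrum $X$ with $S_k$-action, consider the unit map
$$X\to\operatorname{Map}(S^{3dk},X\wedge S^{3dk})$$
to the derived mapping spectrum with the conjugation action. It is equivariant and is an underlying equivalence. Applying this to $\Sigma^\infty_+F(M,k)$ and $\Sigma^\infty_+F(N,k)$ cancels the sphere and gives the Borel equivalence. ∎

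**Generalized configuration spaces.** Let $D$ be a formula built from equations $x_i=x_j$ using "and" and "or", invariant under a subgroup $G\le S_k$. Let $F_D(M,k)\subset M^k$ be the open set where $D$ fails.

Suppose that $x_i$ is a value of an injective multimap at $y_i$, for $1\le i\le k$. Then $x_i=x_j$ implies $y_i=y_j$. So if $D$ fails for $(y_i)$, it fails for $(x_i)$. Apart from openness and invariance, this is the only property of $F(-,k)$ used in §4. The Theorem therefore holds $G$-equivariantly for $F_D(-,k)$, which recovers the extension in [11, §6].

## References

1. M. Aouina and J. R. Klein, *On the homotopy invariance of configuration spaces*, Algebr. Geom. Topol. 4 (2004), 813–827.
2. A. Dold, *Lectures on Algebraic Topology*, Springer, 1972.
3. A. Dold, *The fixed point index of fibre-preserving maps*, Invent. Math. 25 (1974), 281–297.
4. A. Dold, *The fixed point transfer of fibre-preserving maps*, Math. Z. 148 (1976), 215–244.
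5. A. Dold, *A simple proof of the Jordan–Alexander complement theorem*, Amer. Math. Monthly 100 (1993), 856–857.
6. E. Fadell and L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962), 111–118.
7. G. Garkusha and I. Panin, *Framed motives of algebraic varieties (after V. Voevodsky)*, J. Amer. Math. Soc. 34 (2021), 261–313.
8. W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
9. V. L. Klee, *Some topological properties of convex sets*, Trans. Amer. Math. Soc. 78 (1955), 30–45.
10. B. Knudsen, *Higher enveloping algebras*, Geom. Topol. 22 (2018), 4013–4066.
11. C. Malin, *An elementary proof of the homotopy invariance of stabilized configuration spaces*, Proc. Amer. Math. Soc. 151 (2023); arXiv:2208.05947.
12. D. Petersen, *Cohomology of generalized configuration spaces*, Compos. Math. 156 (2020), 251–298.
13. E. H. Spanier, *Algebraic Topology*, McGraw–Hill, 1966.
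14. *Homotopy invariance of configuration spaces I: Highly connected manifolds*, preprint, arXiv:2612.11876 (2026).
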